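\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PS}{\mathcal{PS}_{NC}}
\newcommand{\SNC}{S_{NC}}
\newcommand{\Sall}{S_{NC}^{\mathit{all}}}
\newcommand{\Sallp}{S_{NC}^{\mathit{all}+}}
\let\phi=\varphi

\begin{document}

\title[Even and $R$-diagonal elements: a short proof]
{Second order cumulants of even and $R$-diagonal elements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arizmendi and Mingo expressed the second order free cumulants of $aa^*$, for $a$ second order $R$-diagonal, and of $x^2$, for $x$ even, as sums over non-crossing partitioned permutations. Their proof rests on the formula for second order cumulants with products as entries. We give a short proof that starts from the definition of the cumulants. Its main step rewrites a parity reversing permutation of $2n$ points as a factorization, into three factors, of a permutation of $n$ points. The $R$-diagonal formula follows at once, and in every order. The even case needs two further counts of cycles. The same method shows that $R$-diagonality survives multiplication by a free element.
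\end{abstract}

\maketitle

\section{Introduction}

Free probability describes the eigenvalue distributions of large random matrices. Second order freeness, introduced in \cite{ms}, describes the covariances of their traces. Both theories are governed by cumulants. In first order these are indexed by non-crossing partitions, and in second order by the partitioned permutations of Collins, Mingo, \'Sniady and Speicher \cite{cmss}. In both cases the moments are the convolution $\kappa*\zeta$ of the cumulants with a zeta function.

An element $a$ is $R$-diagonal when its only non-zero $*$-cumulants are those in which $a$ and $a^*$ alternate. These cumulants form the determining sequence $\beta$ of $a$. Nica and Speicher showed that the free cumulants of $aa^*$ are given by $\beta*\zeta$, and that the square of an even element obeys the same rule \cite[Lectures 11 and 15]{ns}. The main result of Arizmendi and Mingo \cite{am} is the second order version,
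\begin{equation}\label{eq:intro}
\kappa_{p,q}(aa^*,\dots,aa^*)=\sum_{(\cV,\pi)\in\PS(p,q)}\beta_{(\cV,\pi)},
\end{equation}
together with its counterpart for even elements, where $\beta_{p,q}$ contains a correction term.

The proof in \cite{am} expands the left side of \eqref{eq:intro} by the theorem of Mingo, Speicher and Tan \cite{mst} on cumulants of products, which itself takes a full paper to prove. A series of lemmas then classifies the annular permutations that satisfy the separation condition of that theorem. Arizmendi, Munoz George and Sigarreta \cite{ams} reached the third order $R$-diagonal case by first proving a third order theorem on cumulants of products.

We compute the moments of $aa^*$ instead of its cumulants. A moment of $aa^*$ is already a moment of $a$ and $a^*$, so no theorem on products is needed and no separation condition appears. A change of variables shows that these moments are $\beta*\zeta*\zeta$. Cancelling one $\zeta$ gives \eqref{eq:intro}. We use nothing from \cite{am}, \cite{mst} or \cite{ams}, and no generating functions. The facts we quote are the ones that set up the moment-cumulant formula, and they are stated in Section~\ref{sec:prelim}.

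The ingredients have earlier sources. In first order, the passage through $\beta*\zeta*\zeta$ is how Nica and Speicher treat even elements in \cite[Prop.~5.2]{comm}. The encoding of maps by tuples of permutations, which lies behind Lemma~\ref{lem:double}, is standard in the theory of constellations \cite{bms}. Lemma~\ref{lem:parity} amounts to the fact that the faces of an Eulerian planar map can be two-coloured; its annular statement and the device of rotating one circle appear in \cite[\S4]{am}. The grouping of through cycles in Lemma~\ref{lem:through} is used in \cite[\S6]{cmss} and in \cite{am}. Our contribution is to carry out the moment computation on partitioned permutations, where it needs no case distinctions, and to prove the two auxiliary lemmas by counting cycles.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the theorems. Section~\ref{sec:lemmas} contains three combinatorial lemmas. The $R$-diagonal formula, which needs only the first, is proved in Section~\ref{sec:rdiag}, and the even formula in Section~\ref{sec:even}. Section~\ref{sec:product}, on which the main proofs do not depend, treats multiplication by a free element. Section~\ref{sec:examples} has two examples and the extension to higher orders.

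\section{Partitioned permutations and second order cumulants}\label{sec:prelim}

\subsection{Non-crossing permutations}
For a permutation or partition $\pi$ of $[n]=\{1,\dots,n\}$, let $\#(\pi)$ be its number of cycles or blocks, and let $|\pi|=n-\#(\pi)$. Put
\[
\gamma_n=(1,\dots,n),\qquad \gamma_{p,q}=(1,\dots,p)(p+1,\dots,p+q).
\]
Biane \cite{b} showed that $\#(\pi)+\#(\pi^{-1}\gamma_n)\le n+1$, with equality exactly when the cycles of $\pi$ are the blocks of a non-crossing partition, each taken in increasing order. These permutations form $NC(n)$.

The two cycles of $\gamma_{p,q}$ are the \emph{circles}, and a cycle that meets both circles is a \emph{through cycle}. The set $\SNC(p,q)$ consists of the permutations $\pi$ that have a through cycle and satisfy $\#(\pi)+\#(\pi^{-1}\gamma_{p,q})=p+q$. Those having only through cycles form $\Sall(p,q)$.

\subsection{Partitioned permutations}
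A \emph{partitioned permutation} of $[n]$ is a pair $(\cV,\pi)$, where $\pi\in S_n$ and $\cV$ is a partition whose blocks are unions of cycles of $\pi$. When the blocks are single cycles we just write $\pi$. In a join, a permutation stands for its partition into cycles, and $1_n$ is the partition with one block. Product and length are defined by
\begin{gather*}
(\cV,\pi)(\cW,\tau)=(\cV\vee\cW,\pi\tau),\\
|(\cV,\pi)|=2|\cV|-|\pi|=|\pi|+2\bigl(\#(\pi)-\#(\cV)\bigr).
\end{gather*}
They satisfy the triangle inequality $|vw|\le|v|+|w|$, see \cite[\S2.3]{mss}. For $v=\pi$ and $w=\pi^{-1}\gamma$ it reads
\begin{equation}\label{eq:genus}
\#(\pi)+\#(\pi^{-1}\gamma)+\#(\gamma)\le n+2\,\#(\pi\vee\gamma).
\end{equation}

A factorization $u=v_1\cdots v_k$ is \emph{exact} if $|u|=|v_1|+\dots+|v_k|$. Our functions are defined on the partitioned permutations with
\begin{equation}\label{eq:domain}
\#(\pi)-\#(\cV)\le 1 .
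\end{equation}
This class is closed under taking exact factors, by the second formula for the length and the inequality $|\pi\tau|\le|\pi|+|\tau|$. The \emph{convolution} of two functions is
\[
(f*g)(u)=\sum_{u=vw\ \mathrm{exact}}f(v)\,g(w).
\]

A function $f$ is \emph{multiplicative} if there are numbers $f_n$ and $f_{p,q}=f_{q,p}$ such that $f(\cV,\pi)$, also written $f_{(\cV,\pi)}$, is the following product over the blocks of $\cV$. A block that is one cycle of length $n$ gives $f_n$, and a block made of two cycles of lengths $p$ and $q$ gives $f_{p,q}$. The \emph{zeta function} is the multiplicative function with $\zeta_n=1$ and $\zeta_{p,q}=0$, that is, the indicator function of the ordinary permutations. We need three basic properties \cite[\S5]{cmss}.
\begin{enumerate}
\item[(C1)] Convolution is associative. By the triangle inequality, both bracketings of $f*g*h$ are the sum over exact factorizations into three factors.
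\item[(C2)] If $f*\zeta=g*\zeta$ then $f=g$. Indeed, $(f*\zeta)(u)$ is $f(u)$ plus values of $f$ at shorter elements.
\item[(C3)] A convolution of multiplicative functions is multiplicative, since an exact factorization of $(\cU,\gamma)$ is a choice of one on each block of $\cU$.
\end{enumerate}

Since $\cV\vee\pi^{-1}\gamma=\cV\vee\gamma$, the value $(f*\zeta)(1_n,\gamma)$ is the sum of $f(\cV,\pi)$ over the pairs with
\begin{equation}\label{eq:exact}
\cV\vee\gamma=1_n\quad\text{and}\quad|(\cV,\pi)|+|\pi^{-1}\gamma|=|(1_n,\gamma)| .
\end{equation}
The solutions of \eqref{eq:exact} are listed in \cite[Prop.~5.11]{cmss}. For $\gamma=\gamma_n$ they form $NC(n)$. For $\gamma=\gamma_{p,q}$ they form
\[
\PS(p,q)=\SNC(p,q)\cup\PS(p,q)'.
\]
An element of $\PS(p,q)'$ is a permutation in $NC(p)\times NC(q)$ with one \emph{marked} cycle on each circle; its partition joins the two marked cycles and nothing else.

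\subsection{Moments, cumulants and freeness}
Let $(\cA,\phi,\phi_2)$ be a second order probability space. Thus $\cA$ is a unital $*$-algebra, $\phi$ is a unital trace, and $\phi_2$ is a symmetric bilinear form that is tracial in each argument and vanishes when an argument is $1$.

Given $\vec a=(a_1,\dots,a_n)$, attach to each cycle of $\pi$ the product $a_ia_{\pi(i)}a_{\pi^2(i)}\cdots$ taken once around it. For each block of $\cV$, apply $\phi$ or $\phi_2$ to its one or two products. Multiplying the results gives the moment $\phi[\vec a](\cV,\pi)$. The cumulants are defined by the moment-cumulant formula
\begin{equation}\label{eq:mc}
\phi[\vec a]=\kappa[\vec a]*\zeta ,
\end{equation}
see \cite[\S7]{cmss}. They factor over blocks in the same way. The factors are written $\kappa_n(\cdots)$ and $\kappa_{p,q}(\cdots)$, and they are unchanged when the arguments are rotated along a cycle. If every $a_i$ equals $y$ we obtain multiplicative functions $\phi^{(y)}$ and $\kappa^{(y)}$.

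Two unital subalgebras are \emph{second order free} if their mixed cumulants vanish. This means that $\kappa_n$ and $\kappa_{p,q}$ are zero whenever the arguments can be split into two non-empty groups, one from each subalgebra.

\section{Statement of results}\label{sec:results}

A permutation is \emph{even} if all its cycles have even length, and \emph{parity reversing} if it exchanges odd and even numbers. Let $\SNC^-(2p,2q)$ be the set of parity reversing elements of $\SNC(2p,2q)$. Let $\SNC^+(2p,2q)$ be the set of even $\pi\in\SNC(2p,2q)$ such that $\pi(k)\equiv k\pmod 2$ whenever $k$ and $\pi(k)$ lie on different circles. Put $\Sallp(2p,2q)=\Sall(2p,2q)\cap\SNC^+(2p,2q)$.

\begin{definition}\label{def:det}
(1) An element $a$ is \emph{second order $R$-diagonal} if every $\kappa_n$ and $\kappa_{p,q}$ with arguments in $\{a,a^*\}$ vanishes unless $a$ and $a^*$ alternate all the way around each cycle. Its \emph{determining sequences} are
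\[
\beta^{(a)}_n=\kappa_{2n}(a,a^*,\dots,a,a^*),\qquad
\beta^{(a)}_{p,q}=\kappa_{2p,2q}(a,a^*,\dots,a,a^*).
\]

(2) An element $x$ is \emph{even} if $\phi(x^n)=0$ for all odd $n$, or equivalently if $\kappa^{(x)}_n=0$ for all odd $n$. Its \emph{determining sequences} are
\[
\beta^{(x)}_n=\kappa^{(x)}_{2n},\qquad
\beta^{(x)}_{p,q}=\kappa^{(x)}_{2p,2q}+\sum_{\pi\in\Sallp(2p,2q)}\kappa^{(x)}_\pi .
\]
In both cases $\beta$ also denotes the multiplicative function with these values.
\end{definition}

The second order even elements of \cite{am} are in addition self-adjoint and have $\phi_2(x^p,x^q)=0$ unless $p$ and $q$ are both even. We shall not need these conditions. The next two theorems contain Theorems 3.5 and 3.6 of \cite{am}.

\begin{theorem}\label{thm:rdiag}
If $a$ is second order $R$-diagonal, then $\kappa^{(aa^*)}=\beta^{(a)}*\zeta$. In particular, for all $p,q\ge1$,
\[
\kappa_{p,q}(aa^*,\dots,aa^*)=\sum_{(\cV,\pi)\in\PS(p,q)}\beta^{(a)}_{(\cV,\pi)} .
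\]
\end{theorem}

\begin{theorem}\label{thm:even}
If $x$ is even, then $\kappa^{(x^2)}=\beta^{(x)}*\zeta$. In particular, for all $p,q\ge1$,
\[
\kappa_{p,q}(x^2,\dots,x^2)=\sum_{(\cV,\pi)\in\PS(p,q)}\beta^{(x)}_{(\cV,\pi)} .
\]
\end{theorem}

Our method also gives the companion result \cite[Thm.~3.3]{am}.

\begin{theorem}\label{thm:product}
Suppose that $a$ is second order $R$-diagonal and that the unital $*$-algebras generated by $a$ and by $b$ are second order free. Then $ab$ is second order $R$-diagonal.
\end{theorem}

\section{Combinatorial lemmas}\label{sec:lemmas}

\subsection{Parity reversing permutations}
For $k\in[n]$ write $k'=2k-1$ and $k''=2k$. Given $\gamma\in S_n$, define $\hat\gamma\in S_{2n}$ by
\[
\hat\gamma(k')=k'',\qquad \hat\gamma(k'')=\gamma(k)'.
\]
This turns $\gamma_n$ into $\gamma_{2n}$ and $\gamma_{p,q}$ into $\gamma_{2p,2q}$.

Given a multiplicative function $\beta$, define a function $\hat\beta$ on the partitioned permutations of $[2n]$ as follows. If $\pi$ is not parity reversing, $\hat\beta(\cV,\pi)=0$. Otherwise $\hat\beta(\cV,\pi)$ is a product over the blocks of $\cV$, in which a cycle of length $2l$ gives $\beta_l$ and a pair of cycles of lengths $2l$ and $2m$ gives $\beta_{l,m}$.

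\begin{lemma}\label{lem:double}
For $\gamma=\gamma_n$, and for $\gamma=\gamma_{p,q}$ with $n=p+q$,
\[
(\hat\beta*\zeta)(1_{2n},\hat\gamma)=(\beta*\zeta*\zeta)(1_n,\gamma).
\]
\end{lemma}

\begin{proof}
A parity reversing $\pi\in S_{2n}$ is a bijection from the odd points to the even points, together with a bijection back. So the formulas
\begin{equation}\label{eq:change}
\pi\bigl(\tau_1(k)'\bigr)=k'',\qquad \pi\bigl(\tau_2(k)''\bigr)=\gamma(k)'
\end{equation}
match such $\pi$ bijectively with the pairs $(\tau_1,\tau_2)\in S_n\times S_n$. They say that $\pi^{-1}\hat\gamma$ acts as $\tau_1$ on the odd points and as $\tau_2$ on the even points. Define $\sigma\in S_n$ by $\pi^2(k')=\sigma(k)'$. By \eqref{eq:change}, $\pi^2\bigl((\tau_1\tau_2(k))'\bigr)=\gamma(k)'$, that is,
\[
\sigma\tau_1\tau_2=\gamma .
\]

The cycles of $\sigma$ are those of $\pi$ with the even points deleted. The same deletion therefore matches the partitioned permutations $(\cV,\pi)$ with the partitioned permutations $(\cU,\sigma)$, and $\hat\beta(\cV,\pi)=\beta(\cU,\sigma)$. Counting cycles and blocks gives
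\begin{gather*}
|(\cV,\pi)|=n+|(\cU,\sigma)|,\qquad |\pi^{-1}\hat\gamma|=|\tau_1|+|\tau_2|,\\
|(1_{2n},\hat\gamma)|=n+|(1_n,\gamma)| .
\end{gather*}

It remains to compare the joins. The $\hat\gamma$-invariant sets are the sets $S'\cup S''$ with $\gamma(S)=S$. By \eqref{eq:change}, such a set is $\pi$-invariant if and only if $\tau_1(S)=\tau_2(S)=S$. It is then a union of blocks of $\cV$ if and only if $S$ is a union of blocks of $\cU$. Since every union of blocks of $\cU\vee\tau_1\vee\tau_2$ is $\gamma$-invariant, we conclude that $\cV\vee\hat\gamma=1_{2n}$ if and only if $\cU\vee\tau_1\vee\tau_2=1_n$.

Thus $(\cV,\pi)$ satisfies \eqref{eq:exact} for $\hat\gamma$ if and only if $(\cU,\sigma)\,\tau_1\tau_2$ is an exact factorization of $(1_n,\gamma)$. By (C1), the two sums agree term by term.
\end{proof}

\subsection{Even permutations}
The remaining two lemmas are needed only for Theorem~\ref{thm:even}.

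\begin{lemma}\label{lem:parity}
Every even element of $NC(2n)$ is parity reversing. The set of even elements of $\SNC(2p,2q)$ is the disjoint union of $\SNC^-(2p,2q)$ and $\SNC^+(2p,2q)$. These two sets are exchanged by conjugation with the rotation $\theta=(2p+1,\dots,2p+2q)$.
\end{lemma}

\begin{proof}
Let $\pi$ be even and lie in $NC(2n)$ or $\SNC(2p,2q)$. Let $\gamma$ be $\gamma_{2n}$ or $\gamma_{2p,2q}$ accordingly, acting on $N$ points. In both cases $\pi\vee\gamma=1_N$ and $\#(\pi)+\#(\pi^{-1}\gamma)+\#(\gamma)=N+2$. On $[N]\times\{\pm1\}$ put
\[
\tilde\pi(k,s)=(\pi(k),-s),\qquad\tilde\gamma(k,s)=(\gamma(k),-s).
\]
Each cycle of $\pi$ or $\gamma$ has even length, so it lifts to two cycles. Each cycle of $\pi^{-1}\gamma$ also lifts to two, because $\tilde\pi^{-1}\tilde\gamma$ fixes $s$. This makes $2N+4$ cycles on $2N$ points, so by \eqref{eq:genus} the group generated by $\tilde\pi$ and $\tilde\gamma$ has at least two orbits. Every orbit projects onto $[N]$. Hence there are exactly two, and each is the graph of a function $\epsilon:[N]\to\{\pm1\}$ with
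\[
\epsilon\circ\pi=\epsilon\circ\gamma=-\epsilon .
\]

On each cycle of $\gamma$ we have $\epsilon(k)=\pm(-1)^k$, which settles the case of $NC(2n)$. In the annulus, $\pi\in\SNC^-(2p,2q)$ if the signs on the two circles agree, and $\pi\in\SNC^+(2p,2q)$ if they differ. The two sets are disjoint because $\pi$ has a through cycle. Finally, $\theta$ commutes with $\gamma$, so $\theta\pi\theta^{-1}\in\SNC(2p,2q)$. Its function is $\epsilon\circ\theta^{-1}$, which differs from $\epsilon$ by a change of sign on the second circle.
\end{proof}

\subsection{Through cycles}
Merging the through cycles of an annular permutation, on each circle separately, leaves a pair of non-crossing partitions with one marked cycle each. The next lemma makes this precise.

\begin{lemma}\label{lem:through}
Let $f$ be multiplicative and put $T_{k,l}=\sum_{\rho\in\Sall(k,l)}f_\rho$. For $u\in\PS(p,q)'$, let $k(u)$ and $l(u)$ be the lengths of the marked cycles, and let $w(u)$ be the product of the factors $f_j$ over the unmarked cycles. Then
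\[
\sum_{\pi\in\SNC(p,q)}f_\pi=\sum_{u\in\PS(p,q)'}w(u)\,T_{k(u),l(u)} .
\]
\end{lemma}

\begin{proof}
Put $n=p+q$ and $\gamma=\gamma_{p,q}$. A permutation with a through cycle is uniquely a disjoint product $\nu\rho$. Here $\rho$ permutes a set $U$ that meets both circles, and has only through cycles, while $\nu$ permutes the complement of $U$ and has none. Let $U$ have $m$ points, and let $c$ be the permutation of $U$ whose two cycles run through the two parts of $U$ in increasing order. We claim that $\nu\rho\in\SNC(p,q)$ if and only if
\begin{equation}\label{eq:claim}
\nu c\in NC(p)\times NC(q)\quad\text{and}\quad\#(\rho)+\#(\rho^{-1}c)=m .
\end{equation}
The first condition says that $\nu c$, with the cycles of $c$ marked, is an element $u$ of $\PS(p,q)'$. The second says that $\rho\in\Sall(k(u),l(u))$ after relabelling $U$. So the claim implies the lemma.

Fix $U$ and $\nu$. For any permutation $\eta$ of $U$ put $L(\eta)=\#(\nu\eta)+\#((\nu\eta)^{-1}\gamma)$. Let $e$ be the first return map of $\nu^{-1}\gamma$ to $U$. It preserves both circles, so $\#(e)\ge2$. The first return map of $\eta^{-1}\nu^{-1}\gamma$ to $U$ is $\eta^{-1}e$, and its cycles that miss $U$ do not depend on $\eta$. Hence, for a constant $K$,
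\[
L(\eta)=K+\#(\eta)+\#(\eta^{-1}e).
\]

If $\eta$ preserves the circles, Biane's criterion on each circle gives $L(\eta)\le n+2$, with equality exactly when $\nu\eta\in NC(p)\times NC(q)$. Taking $\eta=e$ gives $K+\#(e)+m\le n+2$, so
\begin{equation}\label{eq:ineq1}
K+m\le n .
\end{equation}
If equality holds in \eqref{eq:ineq1}, then $\#(e)=2$ and $\nu e\in NC(p)\times NC(q)$. The cycles of $e$ are then increasing, so $e=c$. Conversely, if $\nu c\in NC(p)\times NC(q)$, then $n+2=L(c)\le K+2+m$, and equality holds in \eqref{eq:ineq1}.

Now suppose that $\rho$ sends $2t$ points to the other circle. Each of its cycles contains at least two of them, so $\#(\rho)\le t$. The permutation $\rho^{-1}e$ also sends $2t$ points to the other circle. It therefore has at most $m-2t$ fixed points and at most $m-t$ cycles. Thus
\begin{equation}\label{eq:ineq2}
\#(\rho)+\#(\rho^{-1}e)\le m .
\end{equation}
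The condition $\nu\rho\in\SNC(p,q)$ means $L(\rho)=n$. This holds exactly when \eqref{eq:ineq1} and \eqref{eq:ineq2} are both equalities, which is \eqref{eq:claim}.
\end{proof}

\section{$R$-diagonal elements}\label{sec:rdiag}

\begin{proof}[Proof of Theorem~\ref{thm:rdiag}]
Let $\beta=\beta^{(a)}$, and let $\vec a=(a,a^*,\dots,a,a^*)$ have $2n$ entries. Definition~\ref{def:det} says that $\kappa[\vec a]=\hat\beta$. For $\gamma=\gamma_n$ or $\gamma_{p,q}$, formula \eqref{eq:mc} and Lemma~\ref{lem:double} give
\[
\phi^{(aa^*)}(1_n,\gamma)=\phi[\vec a](1_{2n},\hat\gamma)
=(\hat\beta*\zeta)(1_{2n},\hat\gamma)=(\beta*\zeta*\zeta)(1_n,\gamma).
\]
By (C3), $\kappa^{(aa^*)}*\zeta=\phi^{(aa^*)}=\beta*\zeta*\zeta$ everywhere. By (C2), $\kappa^{(aa^*)}=\beta*\zeta$.
\end{proof}

\section{Even elements}\label{sec:even}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $\kappa=\kappa^{(x)}$ and $\beta=\beta^{(x)}$. It is enough to show that
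\begin{equation}\label{eq:goal}
\phi^{(x^2)}(1_n,\gamma)=(\hat\beta*\zeta)(1_{2n},\hat\gamma)
\end{equation}
for $\gamma=\gamma_n$ and $\gamma=\gamma_{p,q}$, because Lemma~\ref{lem:double}, (C3) and (C2) then finish the proof as before.

Note that $\kappa_\pi=0$ unless $\pi$ is even. By Lemma~\ref{lem:parity}, $\kappa_\pi=\hat\beta_\pi$ for every $\pi\in NC(2n)$, which proves \eqref{eq:goal} for $\gamma_n$.

For $\gamma_{p,q}$ we use the notation of Lemma~\ref{lem:through} with $f=\kappa$, on the circles of sizes $2p$ and $2q$. Sums over $u$ run over the $u\in\PS(2p,2q)'$ whose unmarked cycles have even length. For all other $u$ we have $w(u)=\kappa(u)=\hat\beta(u)=0$. Since the circles have even size, the marked lengths $k=k(u)$ and $l=l(u)$ are even too. So the permutation of $u$ is parity reversing by Lemma~\ref{lem:parity}, and
\[
\hat\beta(u)=w(u)\bigl(\kappa_{k,l}+T^+_{k,l}\bigr),\qquad\text{where }
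T^+_{k,l}=\sum_{\rho\in\Sallp(k,l)}\kappa_\rho .
\]

Let $\Sigma^\pm$ be the sum of $\kappa_\pi$ over $\SNC^\pm(2p,2q)$. Rotating a circle preserves cycle lengths and through cycles, so Lemma~\ref{lem:parity} gives $\Sigma^-=\Sigma^+$ and $T_{k,l}=2T^+_{k,l}$. Dividing the identity of Lemma~\ref{lem:through} by $2$, we get $\Sigma^+=\sum_u w(u)T^+_{k,l}$. The moment-cumulant formula now yields
\[
\phi_2(x^{2p},x^{2q})=\Sigma^-+\Sigma^++\sum_u w(u)\kappa_{k,l}
=\Sigma^-+\sum_u\hat\beta(u).
\]
As $\Sigma^-$ is the sum of $\hat\beta_\pi$ over $\SNC(2p,2q)$, the right side is the sum of $\hat\beta$ over $\PS(2p,2q)$. This is \eqref{eq:goal}.
\end{proof}

\section{Multiplication by a free element}\label{sec:product}

The following formula is known for variables that are free of all orders \cite[Thm.~7.9]{cmss}. We include a proof that assumes only second order freeness.

\begin{lemma}\label{lem:mixed}
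If the entries of $\vec a$ and those of $\vec b$ lie in two second order free unital subalgebras, then $\phi[a_1b_1,\dots,a_nb_n]=\kappa[\vec a]*\phi[\vec b]$.
\end{lemma}

\begin{proof}
Both sides factor over blocks, so it suffices to evaluate them at $(1_n,\gamma)$. The left side is then $(\kappa[a_1,b_1,\dots,a_n,b_n]*\zeta)(1_{2n},\hat\gamma)$. By freeness, a non-zero term $(\cV,\pi)$ is the disjoint union of some $v=(\cV_1,\pi_1)$ on the odd points and some $w=(\cV_2,\pi_2)$ on the even points. It has length $|v|+|w|$ and weight $\kappa[\vec a](v)\,\kappa[\vec b](w)$.

Put $\tau=\pi_2^{-1}\pi_1^{-1}\gamma$. The permutation $\pi^{-1}\hat\gamma$ is parity reversing and its square sends $k''$ to $\tau(k)''$, so its length is $n+|\tau|$. Also $\cV\vee\hat\gamma=1_{2n}$ if and only if $\cV_1\vee\cV_2\vee\gamma=1_n$, and the last join equals $\cV_1\vee\cV_2\vee\tau$. Hence $(\cV,\pi)$ satisfies \eqref{eq:exact} for $\hat\gamma$ exactly when $vw\tau$ is an exact factorization of $(1_n,\gamma)$. The sum is therefore the value of $\kappa[\vec a]*\kappa[\vec b]*\zeta=\kappa[\vec a]*\phi[\vec b]$.
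\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Fix $\chi:[n]\to\{0,1\}$ and put
\[
(a_i,c_i,d_i)=\begin{cases}(a,\ ab,\ b^*b)&\text{if }\chi(i)=1,\\ (a^*,\ b^*a^*,\ 1)&\text{if }\chi(i)=0.\end{cases}
\]
Say that $\pi$ \emph{alternates} if $\chi\circ\pi=1-\chi$. We must show that $\kappa[\vec c](\cU,\gamma)=0$ unless $\gamma$ alternates.

Let $u=(\cU,\gamma)$ and $b_i=b^{\chi(i)}(b^*)^{1-\chi(\gamma(i))}$. By traciality and Lemma~\ref{lem:mixed},
\[
\phi[\vec c](u)=\phi[a_1b_1,\dots,a_nb_n](u)
=\sum\kappa[\vec a](\cV,\pi)\,\phi[\vec b](\cW,\tau),
\]
the sum being over the exact factorizations $u=(\cV,\pi)(\cW,\tau)$. Only alternating $\pi$ contribute. For these $1-\chi(\gamma(i))=\chi(\tau(i))$, so $b_i=b^{\chi(i)}(b^*)^{\chi(\tau(i))}$, and traciality gives $\phi[\vec b](\cW,\tau)=\phi[\vec d](\cW,\tau)$. Since $\vec d$ does not depend on $u$, we have $\phi[\vec c]=\kappa[\vec a]*\phi[\vec d]$. By (C1) and (C2),
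\[
\kappa[\vec c]=\kappa[\vec a]*\kappa[\vec d].
\]

The unit lies in both subalgebras. So a cumulant of the $d_i$ with at least two arguments, one of them $1$, is mixed and vanishes. In a non-zero term of the last convolution, $\tau$ therefore fixes every $i$ with $\chi(i)=0$, whence $\chi\circ\tau=\chi$. As $\pi$ alternates, so does $\gamma=\pi\tau$.
\end{proof}

\section{Examples and higher orders}\label{sec:examples}

\begin{example}
Take $\gamma=\gamma_{1,1}$, let $t=(1,2)$, and let $\iota$ be the identity of $S_2$. The exact factorizations in Lemma~\ref{lem:double} are
\[
(1_2,\iota)\cdot\iota\cdot\iota,\qquad t\cdot t\cdot\iota,\qquad t\cdot\iota\cdot t,\qquad\iota\cdot t\cdot t .
\]
They give $\phi_2(aa^*,aa^*)=\beta_{1,1}+2\beta_2+\beta_1^2$. For an even element $x$ we have $\beta_{1,1}=\kappa_{2,2}+2\kappa_4+\kappa_2^2$, and the same expression becomes $\phi_2(x^2,x^2)=\kappa_{2,2}+4\kappa_4+2\kappa_2^2$.
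\end{example}

\begin{example}
Let $s$ be second order semicircular, so that its only non-zero cumulant is $\kappa_2=1$. Although $\phi_2(s,s)=1$, the element $s$ is even in the sense of Definition~\ref{def:det}. The set $\Sall(2k,2l)$ contains pairings only when $k=l$. There are then $2k$ of them, and half lie in $\Sallp(2k,2k)$. So the non-zero values of $\beta^{(s)}$ are $\beta_1=1$ and $\beta_{k,k}=k$. Theorem~\ref{thm:even} gives
\[
\kappa_{p,q}(s^2,\dots,s^2)=\sum_{k\ge1}k\binom pk\binom qk ,
\]
in agreement with \cite[\S8]{am}.
\end{example}

\begin{remark}
The proof of Lemma~\ref{lem:double} never uses the number of cycles of $\gamma$. Fix $r\ge1$, work in a probability space of order $r$ as in \cite[\S7]{cmss}, and replace the bound $1$ in \eqref{eq:domain} by $r-1$. Suppose that the $*$-cumulants of $a$ of order at most $r$ vanish unless they alternate around each cycle. For $j\le r$ put $\beta_{p_1,\dots,p_j}=\kappa_{2p_1,\dots,2p_j}(a,a^*,\dots,a,a^*)$. Then Section~\ref{sec:rdiag} applies word for word and gives
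\[
\kappa_{p_1,\dots,p_r}(aa^*,\dots,aa^*)=(\beta*\zeta)_{p_1,\dots,p_r}.
\]
Section~\ref{sec:product} likewise shows that $ab$ is $R$-diagonal of order $r$ when $b$ is $*$-free of order $r$ from $a$. The case $r=3$ of both statements is due to Arizmendi, Munoz George and Sigarreta \cite{ams}.
\end{remark}

\end{document}
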